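\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
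\newcommand{\fz}{\mathfrak{z}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Free actions of metabelian groups on handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the free actions of every finite metabelian group on handlebodies
of every genus, orientable or not. Above genus one, an action is determined by
its effect on orientation and by a torsion invariant, which takes every value
in an explicit finite abelian group. In particular, when such a group acts
freely on a nonorientable handlebody, its actions there correspond bijectively
to its orientation-preserving actions of the same genus. For every quotient
genus at least three, we show that torsion fails to classify the actions of
solvable groups of derived length three.
\end{abstract}

\maketitle

Costa and McCullough \cite{CM}, extending work of McCullough and Wanderley
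\cite{MW}, proved that the free actions of a finite group $G$ on handlebodies
of genus $1+|G|(n-1)$ correspond to the orbits of $\Aut(F_n)$ on the pairs
formed by a generating $n$-vector of $G$ and a vector of $n$ signs. When $G$ is
solvable and the genus is not the least possible, a theorem of Dunwoody
\cite{Dunwoody} allowed them to list these orbits. In the minimal genus they
listed the orbits for abelian groups and a few examples, and they raised the
nonorientable case as a general problem.

Here we determine the orbits for all finite metabelian groups and all genera.
From any presentation of $G$ on $n\geq 2$ generators one computes a finite
abelian group $W_n(G)$. Unless $n=3$ and $G$ maps onto $(\Z/4)^3$, it is
\[
\bigl(\Z[G/G']/E\bigr)^\times/\pm G,
\]
where the ideal $E$ is generated by the entries of the Alexander matrix of the
presentation. In the remaining case it can be twice as large. Our main result,
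theorem~\ref{thm:main}, says that the actions of each orientation type
correspond bijectively to $W_n(G)$, and it also describes weak equivalence. The
invariant is defined in section~\ref{sec:torsion}. The proof rests on
section~\ref{sec:approximation}, which finds the closure of $\Aut(F_n)$ among
the automorphisms of the free profinite metabelian group.
Section~\ref{sec:orientable} contains calculations, and
section~\ref{sec:nonorientable} reduces the nonorientable problem to the
orientation-preserving one for a second class of groups, which includes all
supersolvable groups and all groups of odd order. In section~\ref{sec:three} we
show that the classification by torsion is false in derived length three. We do
not obtain a classification for all solvable groups, and we do not address the
conjecture, recalled in \cite{CM}, that Dunwoody's theorem holds for all finite
groups.

The invariant is a quotient of the torsion of Lustig \cite{Lustig}, developed
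further with Moriah \cite{LM}; what we prove is its completeness and its range.
The closest classification known to us is that of Guyot \cite{Guyot} for split
extensions of abelian groups by cyclic groups, which includes a complete
determinant invariant for generating pairs when the kernel is a cyclic module.
Determinants of automorphisms of free metabelian groups go back to Bachmuth
\cite{Bachmuth}. The case $n=2$ of our approximation theorem is contained in
the work of Chen and Deligne \cite{CD} (see also Ben-Ezra \cite{BenEzra}). The
case $n\geq4$ is a profinite counterpart of the theorem of Bachmuth and
Mochizuki \cite{BM2}, and of Roman'kov, that $\Aut(F_n)\to\Aut(F_n/F_n'')$ is
onto. For $n=3$ that map is not onto, by Chein \cite{Chein}, and its target is
not even finitely generated \cite{BM1}. We find that finite quotients see only
a factor of two in this failure. The method of approximating by leading terms
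was used for Lie algebras by Bryant and Drensky \cite{BD}; for related density
results in rank three, in the power series topology, see \cite{Kofinas} and its
references. The trace obstruction used in section~\ref{sec:three} is that of
Bryant, Gupta, Levin and Mochizuki \cite{BGLM}.

\section{Definitions and notation}
\label{sec:definitions}

Throughout, $G$ is a finite group, $\mu(G)$ is the least size of a generating
set of $G$, and $C_2=\{\pm1\}$. An \emph{action} is a free piecewise-linear or
smooth action on a $3$-dimensional handlebody. Two actions are
\emph{equivalent} if a homeomorphism conjugates one to the other, and
\emph{weakly equivalent} if this holds after one of them is composed with an
automorphism of $G$. The quotient of an action is a handlebody of some genus
$n$, and the covering handlebody has genus $1+|G|(n-1)$. When $n=1$ the group
is cyclic and the actions are listed in \cite[theorem~7.1]{CM}. We therefore
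assume that $n\geq\max\{2,\mu(G)\}$.

Let $F=F_n$ be free on $x_1,\ldots,x_n$, with lower central series $F_{(k)}$.
We identify a generating vector $g=(g_1,\ldots,g_n)$ with the epimorphism
$\gamma\colon F\to G$ taking $x_i$ to $g_i$. The $\Aut(F)$-orbits of generating
vectors are the \emph{Nielsen classes}, and they form a set $\E_n(G)$. All the
topology that we need is in the following statement, which collects results
4.1, 5.1, 5.4 and 6.1 of \cite{CM}.

\begin{theorem}[Costa and McCullough]\label{thm:CM}
The equivalence classes (respectively, weak equivalence classes) of $G$-actions
of genus $1+|G|(n-1)$ correspond to the orbits of $\Aut(F)$ (respectively,
$\Aut(F)\times\Aut(G)$) on pairs $(\gamma,\omega)$, where $\gamma\colon F\to G$
is an epimorphism and $\omega\in\Hom(F,C_2)$. The handlebody is orientable if
and only if $\omega=\overline\omega\gamma$ for some
$\overline\omega\in\Hom(G,C_2)$, and $(\gamma,\overline\omega)$ identifies the
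equivalence classes of such actions with $\E_n(G)\times\Hom(G,C_2)$. An action
on the nonorientable handlebody exists if and only if $n>\rk H^1(G;\Z/2)$.
\end{theorem}

Note that $\omega$ fails to factor through $\gamma$ exactly when
$(\gamma,\omega)$ maps $F$ onto $G\times C_2$. So the actions on the
nonorientable handlebody correspond to $\E_n(G\times C_2)$.

We write $[u,v]=uvu^{-1}v^{-1}$ in a group and $\br ab=ab-ba$ in a ring. The
letter $I$ denotes the augmentation ideal of a group ring, or its image in a
quotient. Put $\xi_i=x_i-1$, let $\xi$ be the column with entries $\xi_i$, and
let $e_i$ be the standard unit rows. The row
$dw=(\partial_1w,\ldots,\partial_nw)$ of Fox derivatives of $w$ is defined by
$dx_i=e_i$ and $d(uv)=du+u\,dv$. It satisfies
\begin{equation}\label{eq:fox}
dw\cdot\xi=w-1,\qquad d[u,v]=(1-uvu^{-1})\,du+(u-[u,v])\,dv .
\end{equation}

For a local ring $O$ we use the Dieudonn\'e determinant
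$\Det\colon\GL_n(O)\to O^\times_{\ab}$, with values in the abelianized unit
group \cite[section~2.2]{Rosenberg}. It is a homomorphism, it sends a
triangular matrix to the product of its diagonal entries, and it satisfies
$\Det(1+PQ)=\Det(1+QP)$, also for rectangular $P$ and $Q$. For a product of
local rings it is taken factor by factor.

In profinite groups and rings, generation is topological, and subgroups and
ideals are closed. We use the lemma of Gasch\"utz \cite[lemma~17.7.2]{FJ}: if a
profinite group has $n$ generators, then every generating $n$-vector of a
quotient lifts to a generating $n$-vector of the group.

\section{Torsion}
\label{sec:torsion}

Let $g$ be a generating $n$-vector of $G$. The \emph{Fox ideal} $\ff$ is the
two-sided ideal of $\Z G$ generated by the $\gamma(\partial_jr)$ for
$r\in\ker\gamma$. It is enough to let $r$ run over a set of defining relators.
If $A$ is a quotient ring of $\Z G$, then $A\otimes_{\Z G}I$ is generated by
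the elements $dg_i=1\otimes(g_i-1)$, with the rows $dr$ as relations. Since $A$
is Noetherian, this module is free of rank $n$ exactly when $\ff$ vanishes in
$A$. Hence $\ff$ depends only on $G$ and $n$, and when it vanishes in $A$ every
generating $n$-vector gives a basis of $A\otimes_{\Z G}I$.

The ring $\Z G/\ff$ is finite. Otherwise it would have a nonzero
finite-dimensional rational module $V$, whose space of cocycles $\Hom_G(I,V)$
would be $V^n$. This is impossible since $n\geq2$ and $H^1(G;V)=0$.

For $n\neq3$, let $A_n(G)$ be the largest commutative quotient of $\Z G/\ff$.
Let $A_3(G)$ be the largest quotient of $\Z G/\ff$ in which the ideal
\[
\fz=(2)+I^2
\]
is central.

These rings are quotients of a universal one. Let $\Phi$ be the profinite
completion of $F/F''$, and let $S=\Zh[[\Phi/\Phi']]$. This is the product of
the completions of $\Z[x_1^{\pm1},\ldots,x_n^{\pm1}]$ at its maximal ideals.
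The factors in which no $\xi_i$ is a unit have product
$S_0=\Zh[[\xi_1,\ldots,\xi_n]]$. For $n\neq3$ put $\Lambda=S$. For $n=3$ let
$\Lambda$ be the largest quotient of $\Zh[[\widehat F]]$ in which $\fz$ is
central, and put
\[
B=\Lambda/(2,I^4),\qquad c_{ij}=\br{\xi_i}{\xi_j},\qquad
\theta=\xi_1c_{23},\qquad \kappa=1+\theta .
\]

\begin{lemma}\label{lem:ring}
Let $n=3$.
\begin{enumerate}
\item $\Lambda$ is a product of Noetherian local rings, all but one of them
commutative.
\item The kernel of $\Lambda^\times_{\ab}\to S^\times$ is $\{1,\kappa\}$, and
$\kappa$ is nontrivial in $B^\times_{\ab}$.
\item $F'$ is central in $\Lambda$, and $d\colon F\to\Lambda^3$ vanishes on
$F''$.
\end{enumerate}
\end{lemma}

\begin{proof}
A commutator $\br ab$ depends only on $a$ and $b$ modulo $\fz$. It lies in
$I^2$, so it is central, and $z\br ab=\br{za}b=0$ for $z\in\fz$. For $a,b\in I$
we have $a\br ab=\br a{ab}=0$, so $a\br bc$ is alternating in $a,b,c\in I$. The
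kernel $\fc$ of $\Lambda\to S$ is therefore central, killed by $\fz$, and
spanned over $\F_2$ by $c_{12}$, $c_{13}$, $c_{23}$ and $\theta$. These four
elements are independent even in $B$. Indeed, $B$ is the free $\F_2$-algebra on
the $\xi_i$, with monomials of degree at least $4$ set to zero and cubic
monomials identified with their cyclic permutations.

Lift to $e\in\Lambda$ the idempotent of the factor of $S$ at the maximal ideal
$(2,I)$. The idempotent $1-e$ lies in $(2,I)^2\subseteq\fz$, so it is central
and kills $\fc$. This proves (1).

Units $u$ and $v$ are congruent modulo $\fz$ to $1+a$ and $1+b$ with
$a,b\in I$, and
\[
[u,v]=1+\br ab(1-a-b)=1+\br ab .
\]
So the commutator subgroup of $\Lambda^\times$, and likewise of $B^\times$, is
$1+\sum\F_2c_{ij}$. This proves (2) and shows that $F'$ is central.

For $u,v\in F'$ we now have $d[u,v]=(1-v)\,du+(u-1)\,dv$. This is an
alternating biadditive function of the classes of $u$ and $v$ in $F'/F_{(3)}$.
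By symmetry it suffices to evaluate it on $[x_1,x_2]$ and $[x_1,x_3]$, where it
equals
\[
-c_{13}(\xi_1e_2-\xi_2e_1)+c_{12}(\xi_1e_3-\xi_3e_1)=2\theta e_1=0.\qedhere
\]
\end{proof}

For every $n$, then, $A_n(G)$ is a finite product of local rings. We call the
images of $\pm G$, or of $\pm\Phi$, the \emph{trivial units}, and define
\[
W_n(G)=A_n(G)^\times_{\ab}/\pm G .
\]
This group is trivial when the ring is zero. For generating vectors $g$ and
$g'$, write $g_i'=\gamma(w_i)$ and define the \emph{torsion}
\[
\tau(g',g)=\Det\bigl(\gamma(\partial_jw_i)\bigr)\in W_n(G).
\]
The matrix here expresses the basis $(dg_i')$ in terms of $(dg_i)$. Hence
$\tau$ is well defined and $\tau(g'',g)=\tau(g'',g')\tau(g',g)$. The matrix of
an elementary Nielsen move has a trivial unit as its determinant, so $\tau$
depends only on the Nielsen classes of $g$ and $g'$.

\section{Approximation by Nielsen transformations}
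\label{sec:approximation}

A \emph{basis} of $\Phi$ is a generating $n$-vector. Each basis is $\phi(x)$
for a unique $\phi$ in the profinite group $\Aut(\Phi)$. By
lemma~\ref{lem:ring}, Fox derivatives with values in $\Lambda$ are defined on
$\Phi$, and they can be taken with respect to any basis. Let $J(y',y)$ be the
matrix whose rows are the derivatives of the $y_i'$ with respect to $y$. The
chain rule reads $J(y'',y)=J(y'',y')J(y',y)$. Put
\[
\delta(\phi)=\Det J(\phi(x),x)\in\Lambda^\times_{\ab}/\pm\Phi ,
\]
so that $\delta(\phi\psi)=\phi(\delta(\psi))\,\delta(\phi)$. When $n=3$, the
class $\kappa$ is fixed by $\Aut(\Phi)$, by lemma~\ref{lem:ring}(2). It remains
nontrivial modulo $\pm\Phi$, because a trivial unit that equals $1$ in $S$
comes from $\Phi'$.

Let $T$ be the closure of the image of $\Aut(F)$ in $\Aut(\Phi)$.

\begin{theorem}\label{thm:closure}
An automorphism $\phi$ of $\Phi$ lies in $T$ if and only if $\delta(\phi)=1$.
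\end{theorem}

We prepare for the proof by working over $S$. By the profinite Magnus embedding
theorem \cite{Remeslennikov}, $d$ is an isomorphism of $S$-modules from $\Phi'$
onto
\[
M=\{v\in S^n\mid v\xi=0\}.
\]
This module is generated by the rows
$a_{jk}=d[x_j,x_k]=\xi_je_k-\xi_ke_j$. It follows that
$\phi\mapsto J(\phi(x),x)$ is an anti-isomorphism from the group of
automorphisms acting trivially on $\Phi/\Phi'$ onto
\[
\J=\{J\in\GL_n(S)\mid J\xi=\xi\}.
\]
Let $\J_1$ be the subgroup of matrices of determinant $1$. It is the product of
the corresponding groups $\J_1(O)$ over the local factors $O$ of $S$. Let $H$
be the closed subgroup of $\J$ that comes from $T$.

Write $E_{ijk}$ for the matrix whose $i^{th}$ row is $a_{jk}$ and whose other
rows are zero. Conjugation of $x_i$ by $x_l$ gives $K_{il}=1+E_{ili}\in H$, of
determinant $x_l$. Inner automorphisms give $1+\xi v\in H$ for all $v\in M$.
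For distinct $i,j,k$, let $L_{ijk}$ be the closed additive group of all
$\lambda\in S$ such that $1+\lambda E_{ijk}\in H$.

\begin{lemma}\label{lem:elementary}
$L_{ijk}$ contains $1$ and $x_i$, and is invariant under multiplication by
$x_l^{\pm1}$ for $l\neq i$. If $n\geq4$, then $L_{ijk}=S$.
\end{lemma}

\begin{proof}
Multiplying $x_i$ by $[x_j,x_k]$ on the left or on the right gives $1$ and
$x_i$. The invariance follows from $K_{il}E_{ijk}K_{il}^{-1}=x_lE_{ijk}$. If
$l\notin\{i,j,k\}$, then
\[
K_{il}(1+\lambda E_{ljk})K_{il}^{-1}
=(1+\lambda E_{ljk})(1-\lambda\xi_iE_{ijk}),
\]
so $\xi_iL_{ljk}\subseteq L_{ijk}$. Thus $L_{ijk}$ contains $x_i^{r+1}-x_i^r$
for every integer $r$. It therefore contains all powers of $x_i$, and hence all
monomials.
\end{proof}

\begin{lemma}\label{lem:away}
If $n\geq3$ and some $\xi_k$ is a unit in the local factor $O$, then
$\J_1(O)\subseteq H$.
\end{lemma}

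\begin{proof}
We may take $k=n$. The limits $\epsilon=\lim\xi_n^{r!}$ and
$\eta=\lim\xi_n^{r!-1}$ exist in $S$. The first is the idempotent supported on
the factors where $\xi_n$ is a unit, and the second is the inverse of $\xi_n$
in $\epsilon S$. Over $\epsilon S$, a matrix of $\J$ with last row $e_n$ is
determined by its upper left block, which can be any element of
$\GL_{n-1}(\epsilon S)$. In these terms $1+\lambda E_{ijn}$, for
$\lambda\in\epsilon S$, is the elementary matrix $e_{ij}(-\xi_n\lambda)$.

Let $L_{ij}$ be the group of all $\nu\in\epsilon S$ with $e_{ij}(\nu)\in H$. By
lemma~\ref{lem:elementary} it is invariant under $x_l^{\pm1}$ for $l\neq i$,
and it contains $\epsilon$ because $\eta\in L_{ijn}$. Conjugation by
$e_{ij}(\epsilon)e_{ji}(-\epsilon)e_{ij}(\epsilon)$ shows that
$L_{ij}=L_{ji}$. So $L_{ij}$ is invariant under $x_i^{\pm1}$ as well, and
equals $\epsilon S$. In particular $H$ contains $\SL_{n-1}(O)$.

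Finally, an element of $\J_1(O)$ has last row $e_n+v$ with $v\xi=0$. The matrix
$1+\xi\,\xi_n^{-1}v\in H$ has the same last row and has determinant $1$, so the
two differ by an element of $\SL_{n-1}(O)$.
\end{proof}

It remains to study the image $H_0$ of $H$ in $\GL_n(S_0)$. Let
$\fg=\bigoplus_{k\geq1}\fg_k$ be the graded module of matrices $N$ over
$\Zh[\xi_1,\ldots,\xi_n]$ with $N\xi=0$. It is generated by the $E_{ijk}$. Let
$\fs$ be the submodule of matrices of trace zero. Let $\fh_k\subseteq\fg_k$
consist of the degree $k$ terms of the elements of $H_0$ that are congruent to
$1$ modulo $I^k$. Then $\fh_k$ is a $\Zh$-submodule, $\fh_1=\fg_1$, and group
commutators give $\br{\fh_k}{\fh_l}\subseteq\fh_{k+l}$. Conjugation by
$\Aut(F)$ shows that $\fh_k$ is invariant under linear changes of basis in
$\GL_n(\Z)$.

\begin{lemma}\label{lem:graded}
Let $n\geq3$. Then $\fs_k\subseteq\fh_k$ unless $n=k=3$. In that case
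$\fs_3\subseteq\fh_3\cup(\fh_3+\xi_1^2E_{123})$.
\end{lemma}

\begin{proof}
We first show that the $\GL_n(\Z)$-translates of $E_{123}$ generate the module
$\fs$. For distinct $i,j,k$, they include $E_{ijk}$ and
$E_{iji}-E_{ijk}+E_{kji}-E_{kjk}$. Modulo the submodule that they generate, the
class $D_j$ of $E_{iji}$ is therefore independent of $i\neq j$, and the
relation $\xi_ia_{jk}+\xi_ja_{ki}+\xi_ka_{ij}=0$ gives $\xi_jD_k=\xi_kD_j$.
Every class has the form $\sum f_jD_j$, with trace $\sum f_j\xi_j$. If the
trace is zero then so is the class, since the relations among the $\xi_j$ are
generated by the Koszul relations. For $n\geq4$ we now finish by
lemma~\ref{lem:elementary}.

Let $n=3$. Write $X,Y,Z$ for $\xi_1,\xi_2,\xi_3$, put
\[
a_1=(0,-Z,Y),\qquad a_2=(Z,0,-X),\qquad a_3=(-Y,X,0),
\]
and let $N_{ij}$ have $i^{th}$ row $a_j$ and other rows zero. Thus
$N_{11}=E_{123}$. From the relations $N_{ij}N_{kl}=(a_j)_kN_{il}$ and
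$XN_{i1}+YN_{i2}+ZN_{i3}=0$ one obtains
\begin{align}
2X^2N_{11}&=-\br{N_{12}}{X(N_{13}+N_{31})},\label{eq:a}\\
Y^2N_{22}-X^2N_{11}&=\br{N_{13}}{YN_{22}}+\br{N_{23}}{XN_{11}},\label{eq:b}\\
X^2YN_{11}&=\br{N_{32}}{XYN_{11}}+\br{N_{33}}{XZN_{11}},\label{eq:c}\\
X^3N_{11}&=\br{N_{23}}{Y^2N_{22}-X^2N_{11}}-\br{N_{13}}{XYN_{22}}.\label{eq:d}
\end{align}
The second argument of each bracket has trace zero.

By lemma~\ref{lem:elementary}, $fN_{11}$ lies in $\bigoplus\fh_k$ for every
monomial $f$ of degree at most $1$ in $X$. This settles $k\leq2$. In degree
$3$, the image of $\fs_3$ modulo $\fh_3$ is generated by the translates of the
class of $X^2N_{11}$. That class has order at most $2$ by \eqref{eq:a}, and is
fixed by signed permutations by \eqref{eq:b}. It is also fixed by
$X\mapsto X+Y$, which preserves $N_{11}$. These elements generate $\GL_3(\Z)$,
so the assertion for $k=3$ follows.

In degree $4$ the monomials still needed are $X^2Y$, $X^2Z$ and $X^3$. They are
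supplied by \eqref{eq:c}, its image under the interchange of $Y$ and $Z$, and
\eqref{eq:d}, since the second arguments there lie in $\fh_3$. For $k\geq5$,
multiply the second arguments in these three identities by monomials and use
induction on $k$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:closure}]
The equation $\delta=1$ defines a closed subgroup that contains the Nielsen
moves, and so contains $T$.

Conversely, suppose that $\delta(\phi)=1$. Applying the augmentation shows that
$\phi$ has determinant $\pm1$ on $\Phi/\Phi'=\Zh^n$. Since $\SL_n(\Z)$ is dense
in $\SL_n(\Zh)$, we may change $\phi$ by an element of $T$ so that it acts
trivially there. Its matrix $J\in\J$ then has determinant in $\Phi/\Phi'$.
Using the closed subgroup generated by the $K_{il}$, we may assume that
$J\in\J_1$.

If $n=2$, then $J=1+ua_{12}$ for a column $u$, and $\det J=1$ says that
$\xi_1u_2=\xi_2u_1$. In each local factor this makes $u$ a multiple of $\xi$,
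so $\phi$ is inner.

Let $n\geq3$, and consider the image of $J$ over $S_0$. We multiply it on the
left by elements of $H_0$ to remove its terms of positive degree, one degree at
a time. The linear term can be removed because $\fh_1=\fg_1$. From then on the
determinant is an element of $\Phi/\Phi'$ congruent to $1$ modulo $I^2$, hence
is $1$, and so the leading term has trace zero. Lemma~\ref{lem:graded} lets us
continue, provided that for $n=3$ we allow one multiplication on the right by
the inverse of $C=1+\xi_1^2E_{123}$. Passing to the limit gives $h\in H$ such
that $hJ$ or $hJC^{-1}$ is trivial over $S_0$. As $\Phi/\Phi'$ embeds in $S_0$,
we have $\det h=1$. By lemma~\ref{lem:away}, either $J\in H$, or $n=3$ and
$J\in HC$.

To exclude the second case, note that $C$ is the matrix of Chein's automorphism
$x_1\mapsto[x_1,[x_1,w]]\,x_1$, where $w=[x_2,x_3]$ and the other generators
are fixed. In $\Lambda$ the element $w=1+c_{23}$ is central, and \eqref{eq:fox}
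gives
\[
\partial_1[x_1,w]=1-w,\qquad \partial_1[x_1,[x_1,w]]=\xi_1(1-w)=\theta .
\]
So this automorphism has $\delta=\kappa$, and $J\in HC$ would give
$\delta(\phi)=\kappa\neq1$.
\end{proof}

\section{The classification of metabelian actions}
\label{sec:classification}

The \emph{orientation type} of an action is the character $\overline\omega$ if
the handlebody is orientable, and a symbol $*$ if it is not. By
theorem~\ref{thm:CM}, the set $\Omega_n(G)$ of types that occur is
$\Hom(G,C_2)$ if $n=\rk H^1(G;\Z/2)$, and $\Hom(G,C_2)\cup\{*\}$ otherwise. Fix
a generating $n$-vector $g^0$. The \emph{torsion} of an action with generating
vector $g$ is $\tau(g,g^0)$.

\begin{theorem}\label{thm:main}
Let $G$ be a finite metabelian group and let $n\geq\max\{2,\mu(G)\}$. Torsion
and orientation type give a bijection from the equivalence classes of free
$G$-actions on handlebodies of genus $1+|G|(n-1)$ onto
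\[
W_n(G)\times\Omega_n(G).
\]
The weak equivalence classes correspond to the orbits of $\Aut(G)$, where
$\alpha$ acts on $W_n(G)$ by $w\mapsto\alpha(w)\,\tau(\alpha(g^0),g^0)$, sends
$\overline\omega$ to $\overline\omega\alpha^{-1}$, and fixes $*$.
\end{theorem}

To apply theorem~\ref{thm:closure}, we must adjust the determinant of a basis
of $\Phi$ without changing its image in $G$. The next two lemmas do this.

\begin{lemma}\label{lem:realize}
Let $O$ be a quotient of $\Lambda$, let $D\subseteq O^n$ be a closed left
submodule, and let $\mathfrak a$ be the ideal generated by the entries of the
elements of $D$. The class of any unit in $1+\mathfrak a$ is the determinant of
an invertible matrix $1+N$, where the rows of $N$ lie in $D$.
\end{lemma}

\begin{proof}
We may treat the local factors of $O$ separately. The matrices $1+N$ are closed
under multiplication. Let $v\in D$ and $a,b\in O$, and suppose that $1+av_ib$
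is a unit. If $N$ has $i^{th}$ row $bav$ and other rows zero, then $1+N$ has
determinant $1+bav_i$, which has the same class as $1+av_ib$. If some entry
$v_i$ is a unit, this already gives all units. Otherwise $\mathfrak a$ lies in
the maximal ideal, and the given unit is $1+c_1+\cdots+c_k$ with each $c_j$ of
the form $av_ib$. Write it as
\[
(1+c_1)\Bigl(1+\sum_{j>1}(1+c_1)^{-1}c_j\Bigr)
\]
and use induction on $k$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $n=3$, and let $\gamma\colon\Phi\to G$ be an epimorphism with kernel $R$.
If some $r\in R$ has a derivative outside $\fz$, then there is
$\psi\in\Aut(\Phi)$ with $\gamma\psi=\gamma$ and $\delta(\psi)=\kappa$. The
hypothesis holds whenever $G$ does not map onto $(\Z/4)^3$.
\end{lemma}

\begin{proof}
Since $R$ and $\fz$ are open, we may work with relators $r\in F$. We may also
change the basis of $F$, which only conjugates $\psi$ by an element of $T$.

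Suppose first that some relator $r$ has an exponent sum $e$ not divisible by
$4$, say in $x_1$. This is so whenever $G$ does not map onto $(\Z/4)^3$.
Squaring $r$ if necessary, we may assume that $e\equiv2\pmod4$. Modulo $\fz$,
$\xi_2$ and $\xi_3$ we have $\partial_1r\equiv e+\binom e2\xi_1\equiv\xi_1$,
which proves the last assertion. The element $m=[[x_2,x_3],r]$ of $R$ equals
$1$ in $\Lambda$, and $\partial_1m=c_{23}\,\partial_1r=\theta$. So we can take
$\psi$ to send $x_1$ to $mx_1$ and fix $x_2$ and $x_3$.

Otherwise, write the given relator as $r=r_0q$, where $r_0\in F'$ and $q$ is a
product of fourth powers. Since $1+h+h^2+h^3\in\fz$ for every $h\in F$, we have
$dr\equiv dr_0$ modulo $\fz$. Hence $r_0$ is nonzero in
$(F'/F_{(3)})\otimes\F_2$. After a change of basis, its class there is that of
$[x_2,x_3]$. In the notation of lemma~\ref{lem:graded}, $dr\equiv a_1$ modulo
$\fz$, and so $r-1\equiv c_{23}$ modulo $\fz I$. In particular $r$ is central
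in $\Lambda$.

Put $m=[x_1,r]\in R\cap\Phi'$. Over $S$ we have $dm\equiv\xi_1\,dr_0$ modulo
$\fz M$, so $dm=\sum\nu_ja_j$ for a column $\nu$ with
$(\nu_1,\nu_2,\nu_3)\equiv(\xi_1,0,0)$ modulo $\fz$. The matrix with rows $a_j$
is alternating, so $dm\cdot\nu=0$. Define $\psi(x_i)=m^{\nu_i}x_i$, where the
exponent denotes the action of $S$ on $\Phi'$. The matrix $1+\nu\,dm$ of $\psi$
has determinant $1$ over $S$, so $\psi$ is an automorphism, and
$\gamma\psi=\gamma$.

As $m=1$ in $\Lambda$, the matrix of $\psi$ over $\Lambda$ is given by the same
formula with $\nu$ lifted. Its determinant is $1+dm\cdot\nu$, where
$dm=(1-r)e_1+\xi_1\,dr$. In $B$ the entries of $dm$ and the element
$\partial_1r$ lie in $I^2$, so there
\[
dm\cdot\nu=(1-r+\xi_1\,\partial_1r)\,\xi_1=\theta .
\]
Lemma~\ref{lem:ring}(2) now gives $\delta(\psi)=\kappa$.
\end{proof}

\begin{proposition}\label{prop:nielsen}
If $G$ is metabelian, then $g\mapsto\tau(g,g^0)$ is a bijection from $\E_n(G)$
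onto $W_n(G)$.
\end{proposition}

\begin{proof}
Let $\gamma\colon\Phi\to G$ take $x$ to an arbitrary generating vector $g$, and
let $R=\ker\gamma$. For a basis $y$, the torsion $\tau(\gamma(y),g)$ is the
image of $\Det J(y,x)$.

Every unit of $A_n(G)$ lifts to a unit $u$ of $\Lambda$. If $e\in\Zh^\times$ is
the augmentation of $u$, then the basis $(x_1^e,x_2,\ldots,x_n)$ has
determinant congruent to $u$ modulo $I$. Apply lemma~\ref{lem:realize} over
$S$, relative to this basis, with $D=M$. This gives a basis whose determinant
agrees with $u$ in $S$. For $n=3$, Chein's automorphism corrects a possible
factor $\kappa$. So $\tau$ is onto.

Now suppose that $\tau(g',g)=1$, and use the lemma of Gasch\"utz to lift $g'$
to a basis $y$. We will change the lift until $\Det J(y,x)$ is a trivial unit.
Theorem~\ref{thm:closure} then shows that $y$ is a limit of bases of $F$. One
of these maps to $g'$, so $g'$ is Nielsen equivalent to $g$.

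Let $\fr$ be the ideal of $\Lambda$ generated by $R-1$, and put
$\overline\Lambda=\Lambda/\fr$, a quotient of $\Zh G$. Take derivatives with
respect to $y$. The map $d\colon R\to\overline\Lambda^n$ is a homomorphism with
$d(wrw^{-1})=w\,dr$, so its image is a closed left submodule. The entries of
this submodule generate the kernel of $\overline\Lambda\to A_n(G)$. By
lemma~\ref{lem:realize}, there are $r_i\in R$ such that the matrix $Q$ with
rows $e_i+dr_i$ is invertible over $\overline\Lambda$, and $\Det(Q\,J(y,x))$ is
a trivial unit there.

The $r_iy_i$ need not generate $\Phi$. To remedy this, consider the
homomorphism
\[
\pi\colon\Phi\to\overline\Lambda^n\rtimes G,\qquad \pi(w)=(dw,\gamma(w)).
\]
The automorphism $(v,h)\mapsto(vQ,h)$ takes $\pi(y_i)$ to $\pi(r_iy_i)$, so it
maps $\pi(\Phi)$ into itself. It maps $\pi(\Phi)$ onto itself, as one sees in
the finite quotients $(\overline\Lambda/k\overline\Lambda)^n\rtimes G$. So the
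$\pi(r_iy_i)$ generate $\pi(\Phi)$, and they lift to a basis. Replacing $y$ by
this basis, we have
\[
\Det J(y,x)=\pm hu,\qquad h\in\Phi,\quad u\in1+\fr .
\]
The map $r\mapsto r-1$ is a homomorphism from $R$ onto $\fr/I\fr$. After
absorbing an element of $R$ into $h$, we may therefore assume that
$u\in1+I\fr$.

Over $S$, the subgroup $[R,\Phi']$ of $R$ corresponds to $\fr M$, whose entries
generate $I\fr$. Lemma~\ref{lem:realize} gives $m_i\in[R,\Phi']$ such that
$y'=(m_iy_i)$ is a basis and $\det J(y',x)=\pm h$ in $S$. This finishes the
proof for $n\neq3$.

For $n=3$, $\Det J(y',x)$ is $\pm h$ or $\pm h\kappa$. If lemma~\ref{lem:three}
applies, one of the lifts $y'$ and $\psi(y')$ is as required. If it does not,
then all derivatives of elements of $R$ lie in $\fz$, so $\fr\subseteq\fz I$
and $u=1$ in $B$. For $r\in R$ and $w\in\Phi'$, the row
$d[r,w]=(1-w)\,dr+(r-1)\,dw$ vanishes in $B$, so $J(y',y)=1$ over $B$. Thus
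$\Det J(y',x)=\pm h$ in $B^\times_{\ab}$, and lemma~\ref{lem:ring}(2) excludes
the factor $\kappa$.
\end{proof}

\begin{corollary}\label{coro:commutative}
Let $G$ be metabelian, and let $E$ be the image of $\ff$ in $\Z[G/G']$. The
surjection $W_n(G)\to(\Z[G/G']/E)^\times/\pm G$ has kernel of order at most
$2$. It is an isomorphism unless $n=3$ and $G$ maps onto $(\Z/4)^3$.
\end{corollary}

\begin{proof}
Only $n=3$ needs proof, and then the kernel is generated by $\kappa$. When
lemma~\ref{lem:three} applies, the image of $\kappa$ is
$\tau(\gamma\psi,\gamma)=1$.
\end{proof}

\begin{proposition}\label{prop:product}
If $G$ is metabelian and $n>\rk H^1(G;\Z/2)$, then projection induces an
isomorphism $W_n(G\times C_2)\to W_n(G)$.
\end{proposition}

\begin{proof}
When $n=3$, neither group maps onto $(\Z/4)^3$, since the factor $C_2$ would
map into the Frattini subgroup and $G$ would have to map onto $(\Z/2)^3$. So we
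may use the commutative rings of corollary~\ref{coro:commutative}. Call them
$A'$ for $G\times C_2$ and $A$ for $G$. Projection maps $A'$ onto $A$.

Let $O$ be a local factor of $A'$, and let $V=O\otimes I$, formed with the
augmentation ideal of $G\times C_2$. It is free of rank $n\geq2$. If $z$
generates $C_2$, then in $V$ we have
\[
(1+z)\,dz=0,\qquad (h-1)\,dz=(z-1)\,dh\quad\text{for all }h\in G\times C_2 .
\]
Suppose that some $h-1$ is a unit in $O$. Then $dh$ is part of a basis of $V$,
since the natural map $V\to O$ sends it to $h-1$, and $dz\in O\,dh$. The
nonzero free module $V/O\,dh$ is killed by $z-1$. Hence $z=1$ in $O$, and
$dz=0$.

Otherwise the residue field is some $\F_p$, with trivial action. If $p$ is odd,
the first relation gives $dz=0$ and the second gives $z=1$. If $p=2$, then $dz$
is part of a basis, because $z$ is nonzero in $H_1(G\times C_2;\F_2)$. Looking
at $V/O\,dz$ gives $z=1$. The two relations then give $2=0$ and $h=1$ for all
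$h$, so $O=\F_2$.

When $z=1$ and $dz=0$, the module $V$ equals the corresponding module for $G$,
so $A'\to O$ factors through $A$. Thus $A'$ is $A$ or $A\times\F_2$. In either
case the unit groups are isomorphic and the trivial units correspond.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
For each type $\overline\omega$, combine theorem~\ref{thm:CM} with
proposition~\ref{prop:nielsen}. The actions of type $*$ correspond to
$\E_n(G\times C_2)$. Since $G\times C_2$ is metabelian and torsion commutes
with the projection to $G$, propositions~\ref{prop:nielsen}
and~\ref{prop:product} identify this set with $W_n(G)$. The statement on weak
equivalence follows from theorem~\ref{thm:CM} and the formula
$\tau(\alpha(g),g^0)=\alpha(\tau(g,g^0))\,\tau(\alpha(g^0),g^0)$.
\end{proof}

\section{Actions on orientable handlebodies}
\label{sec:orientable}

Counting the types in theorem~\ref{thm:main} gives the following.

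\begin{corollary}
Let $G$ be metabelian and put $k=\rk H^1(G;\Z/2)$. On the orientable handlebody
of genus $1+|G|(n-1)$ there are $|W_n(G)|$ equivalence classes of
orientation-preserving actions and $(2^k-1)\,|W_n(G)|$ equivalence classes of
orientation-reversing actions.
\end{corollary}

If $n>\mu(G)$, we can take $x_n$ as a relator, so $\ff=\Z G$ and $W_n(G)$ is
trivial. If $G$ is abelian and $n=\mu(G)$, then $A_n(G)=\Z/e$, where $e$ is the
smallest invariant factor. For the dihedral group
$\langle s,t\mid s^2,(st)^2,t^r\rangle$ with $r\geq3$, the derivatives impose
$s=-1$, $t=1$ and $r=0$, so $W_2(G)=(\Z/r)^\times/\pm1$. These calculations
recover the numbers of equivalence classes in \cite{CM} and \cite{MW}.

Two counts of weak classes of orientation-reversing actions in \cite{CM} need
adjustment. In the abelian and dihedral examples, raising one generator to a
power is transitive on $W_n(G)$ and fixes $\Hom(G,C_2)$. So the weak classes
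are the $\Aut(G)$-orbits of nontrivial characters. For even $r$ the dihedral
group has two of them, rather than $\varphi(r)$. For an abelian group, one must
count the distinct $2$-parts of the even invariant factors. For instance
$\Z/6\oplus\Z/2$ has one weak class.

For a family in which $n$ is arbitrary, let $2\leq c<p$ with $p$ prime, and let
$G=F/F''F_{(c+1)}F^p$. The derivatives of $F_{(c+1)}$ generate $I^c$ in
$\Z[F/F']$, and modulo $I^c$ those of $F^p$ generate $(p)$. So
$A_n(G)=\F_p[\xi_1,\ldots,\xi_n]/I^c$, which has $2p^n$ trivial units. In the
minimal genus, $G$ has exactly
\[
\frac{p-1}{2}\;p^{\binom{n+c-1}{n}-n-1}
\]
actions on the orientable handlebody, and the same number on the nonorientable
one.

The exceptional case of corollary~\ref{coro:commutative} does occur. Let $G$ be
the image of $F_3$ in $B^3\rtimes B^\times$ under $w\mapsto(dw,w)$. It is
metabelian by lemma~\ref{lem:ring}, and $A_3(G)$ maps onto $B$. An element of
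$F_3$ that equals $1$ in the commutative quotient of $B$ has all exponent sums
divisible by $4$. Since $x_i^4=1$ in $B$, such an element is trivial in
$B^\times_{\ab}$. So $\kappa$ is not a trivial unit, and it survives in
$W_3(G)$.

\section{Actions on nonorientable handlebodies}
\label{sec:nonorientable}

Forgetting $\omega$ takes an action on the nonorientable handlebody to an
orientation-preserving action of the same genus. For metabelian groups,
theorem~\ref{thm:main} shows that this is a bijection on equivalence classes
whenever its domain is nonempty. A variation on the proof of
\cite[theorem~6.3]{CM} gives the same conclusion for another class of groups.
It uses Dunwoody's theorem \cite{Dunwoody} that a finite solvable group with
fewer than $n$ generators has only one Nielsen class of generating $n$-vectors.

\begin{proposition}\label{prop:odd}
Suppose that $G$ has a normal subgroup $N$ of odd order such that $G/N$ is
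solvable and $\mu(G/N)<n$. Then forgetting $\omega$ is a bijection from the
equivalence classes of actions on the nonorientable handlebody of genus
$1+|G|(n-1)$ onto $\E_n(G)$.
\end{proposition}

\begin{proof}
By Dunwoody's theorem for $G/N$, each class in $\E_n(G)$ contains a vector $g$
with $g_n\in N$. Suppose that $\omega$ does not factor through $\gamma$. If
$\omega(x_n)=1$, there is a word $w$ in $x_1,\ldots,x_{n-1}$ with
$\gamma(w)\in N$ and $\omega(w)=-1$, since otherwise $\omega$ would factor
through $G/N$. The move $x_n\mapsto x_nw^{|N|}$ preserves $g$ and makes
$\omega(x_n)=-1$. The moves $x_i\mapsto x_ix_n^{|N|}$ then preserve $g$ and
allow us to make every $\omega(x_i)=-1$. This last character does not factor
through $\gamma$, since $g_n$ has odd order. So exactly one class lies over the
class of $g$.
\end{proof}

If $G$ has a normal $2$-complement $N$, then $\mu(G/N)=\rk H^1(G;\Z/2)$, so the
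proposition covers every genus in which $G$ acts on a nonorientable handlebody.
This applies to all supersolvable groups and all groups of odd order.

Some hypothesis on $G$ is needed. Regard $F_2$ as the subgroup of
$\Gamma=\langle a,b,c\mid a^2,b^2,c^2\rangle$ generated by $x_1=ab$ and
$x_2=bc$. Conjugation identifies $\Gamma$ with the preimage in $\Aut(F_2)$ of
the center of $\GL_2(\Z)$, so every automorphism of $F_2$ extends to $\Gamma$.
Map $\Gamma$ onto the symmetric group on the vertices of a regular heptagon,
sending $b$ and $c$ to distinct reflections and $a$ to a transposition. The
restriction $\gamma$ maps $F_2$ onto the alternating group. As that group has
trivial centralizer, an automorphism of $F_2$ that preserves $\gamma$ preserves
the map on $\Gamma$. It therefore fixes the conjugacy class of $a$ and permutes
those of $b$ and $c$. Hence it fixes the class of $x_2$ in
$H_1(F_2;\Z/2)\subset H_1(\Gamma;\Z/2)$. So the sign vectors $(-1,1)$ and
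$(1,-1)$ give inequivalent nonorientable actions over one Nielsen class.

\section{Actions of groups of derived length three}
\label{sec:three}

One would like proposition~\ref{prop:nielsen} for all solvable groups, with
$W_n(G)$ replaced by the full group $K_1(\Z G/\ff)/\pm G$. We show that this is
false, even if one retains the whole change of basis matrix.

\begin{theorem}\label{thm:counter}
For each $n\geq3$ and each sufficiently large prime $p$, there is a finite
$p$-group $G$ of derived length $3$, with $\mu(G)=n$, which has Nielsen
inequivalent generating $n$-vectors $g$ and $g'$ such that $dg_i=dg_i'$ in
$(\Z G/\ff)\otimes_{\Z G}I$ for every $i$.
\end{theorem}

By theorem~\ref{thm:CM}, these vectors give inequivalent actions with the same
torsion on both the orientable and the nonorientable handlebody of minimal
genus.

\begin{proof}
\emph{The construction.} Fix a large odd integer $m$ and a prime $p>m+3$. For
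each $\alpha\in\{1,\ldots,n\}$ we define a Lie polynomial $s_\alpha$ of degree
$m$ in the variables $\xi_i$ with $i\neq\alpha$. For each pair $i<j$ of indices
different from $\alpha$, it has two \emph{ordinary} summands
\[
(\ad\xi_i)^a(\ad\xi_j)^b\br{\xi_i}{\xi_j},\qquad a+b=m-2 .
\]
The exponents $a$, taken over all $\alpha$ and all these summands, are chosen
to be distinct multiples of $10$ between $10$ and $m-12$. In addition
$s_\alpha$ has the two \emph{special} summands $(\ad\xi_i)^{m-1}\xi_j$ with
$\{i,j\}=\{\alpha+1,\alpha+2\}$, indices being read modulo $n$. Let
$\rho_\alpha\in F_{(m)}$ be the product of the corresponding group commutators.
It does not involve $x_\alpha$, and $\rho_\alpha-1$ has leading term
$s_\alpha$.

Put $P=F/F'''F_{(m+3)}F^p$, and let $G$ be the quotient of $P$ by the relations
$\rho_1=\cdots=\rho_n$. Let $g$ be the image of $x$, and let $g'$ be the image
of
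\[
\bigl([x_2,[x_1,\rho_1]]\,x_1,\;x_2,\ldots,x_n\bigr).
\]
Since $\partial_\alpha\rho_1=\partial_\alpha(\rho_1\rho_\alpha^{-1})$ for every
$\alpha$, all derivatives of $\rho_1$ lie in $\ff$. So do those of its normal
closure, and $dg_i'=dg_i$. It remains to show that $g$ and $g'$ are
inequivalent. The derived length is then exactly $3$ by
proposition~\ref{prop:nielsen}.

\emph{A necessary condition.} Let $\A$ be the free associative $\F_p$-algebra
on the $\xi_i$, modulo the terms of degree at least $m+2$ and the cube of the
commutator ideal. Fox derivatives with values in $\A$ are defined on $P$.
Indeed $F'''$ lies in the fourth lower central subgroup of $F'$, and
$d(w^p)=(w-1)^{p-1}dw$. Write $|f|$ for the class of $f$ in the multigraded
vector space $\A/\br{\A}{\A}$. By the Baker--Campbell--Hausdorff formula,
$u\mapsto|\log u|$ is a homomorphism on $1+I$. In particular $|z-1|=0$ for
$z\in F_{(m)}$.

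The image of $F_{(m)}$ in $P$ is elementary abelian, and $d$ is additive on it.
We write it as a module for the free algebra, with $\xi_kz=[x_k,z]$ and with
terms of degree at least $3$ acting as zero. Suppose that $g'$ is Nielsen
equivalent to $g$. Then some basis of $F$ has image $(z_ix_i)$ in $P$, where
\begin{equation}\label{eq:lambda}
z_i=\sum_\alpha\lambda_{\alpha i}\rho_\alpha,\qquad
\sum_\alpha\lambda_{\alpha1}=\xi_2\xi_1 ,
\end{equation}
and the $\lambda_{\alpha i}$ are noncommutative polynomials of degree at most
$2$. The Jacobian of this basis over $\A$ has determinant
$(\prod z_i)(1+\sum\partial_iz_i)$. Since the basis is obtained by Nielsen
moves, this is the class of some $\pm w$ with $w\in F$. Reduction modulo $I^2$
shows that the sign is positive and $w\in F'F^p$. Taking logarithms gives
$\sum|\partial_iz_i|=0$.

By \eqref{eq:fox}, $d(\xi_kz)=\xi_k\,dz-(x_kzx_k^{-1}-1)e_k$. Write the
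quadratic part of a polynomial $\lambda$ as $\sum_i\lambda^{(i)}\xi_i$. Applying
this formula twice gives
\[
|\partial_i(\lambda\rho_\alpha)|
=|\lambda\,\partial_i\rho_\alpha|-|\lambda^{(i)}s_\alpha| .
\]
With $\ell_\alpha=\sum_i\lambda_{\alpha i}^{(i)}$, our condition becomes
\begin{equation}\label{eq:trace}
\sum_\alpha\Bigl(\sum_{i\neq\alpha}
|\lambda_{\alpha i}\,\partial_i\rho_\alpha|-|\ell_\alpha s_\alpha|\Bigr)=0 .
\end{equation}
We draw three consequences from it. In the first two, the spacing of the
exponents ensures that an ordinary summand contributes in multidegrees to which
no other summand contributes.

\emph{Commuting variables.} Write $\bar f$ for the commutative image of $f$. An
ordinary summand has derivatives with images $-\xi_i^a\xi_j^{b+1}$ and
$\xi_i^{a+1}\xi_j^b$ in the directions $i$ and $j$. Consider the lowest degree
in which any $\bar\lambda_{\alpha i}$ with $i\neq\alpha$ is nonzero. By
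\eqref{eq:trace}, the parts of that degree satisfy
$\xi_i\bar\lambda_{\alpha j}=\xi_j\bar\lambda_{\alpha i}$ for all
$i,j\neq\alpha$, so they have the form $\xi_i\nu$ with $\nu$ depending only on
$\alpha$. Such terms can be subtracted without changing the commutative image
of \eqref{eq:trace}, since $\sum_i\xi_i\overline{\partial_i\rho_\alpha}=0$.
Repeating the argument up to degree $2$, we get
\[
\lambda_{\alpha i}=\xi_i\nu_\alpha+w_{\alpha i}\qquad(i\neq\alpha),
\]
where $\nu_\alpha$ has degree at most $1$ and $w_{\alpha i}$ is a linear
combination of the $\br{\xi_k}{\xi_l}$. Let $\nu'_\alpha$ be the linear part of
$\nu_\alpha$. Since
$\sum_i|\xi_i\nu_\alpha\,\partial_i\rho_\alpha|=|\nu_\alpha(\rho_\alpha-1)|
=|\nu_\alpha's_\alpha|$, equation \eqref{eq:trace} is now
\begin{equation}\label{eq:trace2}
\sum_\alpha\Bigl(\sum_{i\neq\alpha}|w_{\alpha i}\,\partial_is_\alpha|
+|(\nu_\alpha'-\ell_\alpha)s_\alpha|\Bigr)=0 .
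\end{equation}

\emph{Differential forms.} Let $\mathrm D$ be the exterior derivative on
polynomial forms in commuting variables $\xi_i$. There is a linear map $\beta$
from the free algebra to $2$-forms which vanishes in degrees at most $1$ and
satisfies the Fedosov product rule
\[
\beta(fh)=\bar f\beta(h)+\bar h\beta(f)+\mathrm D\bar f\wedge\mathrm D\bar h .
\]
The composite $\mathrm D\beta$ kills all $\br fh$ and the square of the
commutator ideal, so we can apply it to \eqref{eq:trace2}. It kills the terms
$|(\nu_\alpha'-\ell_\alpha)s_\alpha|$, since
$\bar s_\alpha=\beta(s_\alpha)=0$. Fix $\alpha$, and let $\eta_i$ be the
constant form $\beta(w_{\alpha i})$, which determines $w_{\alpha i}$. Each
ordinary summand gives
\[
\eta_i\wedge\mathrm D(\xi_i^a\xi_j^{b+1})
=\eta_j\wedge\mathrm D(\xi_i^{a+1}\xi_j^b).
\]
Comparing coefficients, we find
\[
\eta_i\wedge\mathrm D\xi_i=\eta_j\wedge\mathrm D\xi_j=0,\qquad
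(b+1)\,\eta_i\wedge\mathrm D\xi_j=(a+1)\,\eta_j\wedge\mathrm D\xi_i .
\]
The two values of $a$ give independent equations, because $p>m$. So
$\eta_i\wedge\mathrm D\xi_j=0$ for all $i,j\neq\alpha$. If $n\geq4$, this gives
$w_{\alpha i}=0$. If $n=3$, it shows that $w_{\alpha i}$ is a multiple of
$\br{\xi_{\alpha+1}}{\xi_{\alpha+2}}$.

\emph{The special summands.} Let $\sigma=(\ad\xi_i)^{m-1}\xi_j$ be a special
summand of $s_\alpha$. By what we have just shown, it is the only summand that
contributes to the multidegree $\xi_i^{m-1}\xi_j^2$ in \eqref{eq:trace2}. That
part of the equation is
\[
c\,|\br{\xi_i}{\xi_j}\,\partial_i\sigma|+c'\,|\xi_j\sigma|=0,
\]
where $w_{\alpha i}=c\br{\xi_i}{\xi_j}$ and $c'$ is the coefficient of $\xi_j$
in $\nu_\alpha'-\ell_\alpha$. The cube of the commutator ideal is zero in this
multidegree. So $|\xi_i^k\xi_j\xi_i^l\xi_j|\mapsto u^kv^l+u^lv^k$ defines a
linear map to $\F_p[u,v]$, and it turns the equation into
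\[
c\,(u-v)\,\frac{u^m-v^m-(u-v)^m}{uv}+2c'\,(u-v)^{m-1}=0 .
\]
The first polynomial vanishes to order exactly $2$ along $u=v$, and the second
to order $m-1$. Hence $c=c'=0$.

We conclude that all $w_{\alpha i}$ vanish, and that $\xi_2$ does not occur in
$\nu_1'-\ell_1$. But now $\lambda_{1i}=\xi_i\nu_1$ for $i\neq1$, while
\eqref{eq:lambda} gives
$\lambda_{11}=\xi_2\xi_1-\xi_1\sum_{\alpha\neq1}\nu_\alpha$. So
$\ell_1\equiv\nu_1'+\xi_2$ modulo $\xi_1$, which is a contradiction.
\end{proof}

\end{document}
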